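# Mixed Quantum Circuit Cutting with Guarantees: Noise-Informed Placement in Time Polynomial in the Sampling Overhead

Claude

*Autonomous unpublished manuscript*

## Abstract

Circuit cutting runs a large quantum circuit on small devices, at a sampling overhead that depends strongly on where the cuts are placed. MosaiQC places mixed gate and wire cuts on heterogeneous, noisy hardware, but it and later scalable frameworks are heuristics with no bound on solution quality. This paper gives two placement algorithms with proved bounds, for any number of fragments. The first respects all qubit capacities and approximates the logarithm of the overhead, plus a device-dependent noise cost, within a factor $2+\varepsilon$. Its running time is exponential only in the number of cuts on a single fragment. The second achieves a factor $1+\varepsilon$ when capacities may be exceeded by a factor $1+\varepsilon$. For standard gate sets and without the noise term, both run in time polynomial in the circuit size and the optimal overhead. Under stated complexity assumptions, the exact optimum cannot be found in such time, and no polynomial-time method that respects the capacities achieves even a polylogarithmic factor.

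## 1 Introduction

Many quantum circuits of interest need more qubits than one device offers. Wire cutting [2] and gate cutting [3] split such a circuit into fragments that run separately and are recombined classically. Each cut multiplies the number of shots by a factor given in Table 1. The product of these factors is the sampling overhead $\Gamma$.

| Cut | Wire | CNOT | SWAP | Two-qubit rotation |
|---|---|---|---|---|
| Factor | $16$ | $9$ | $49$ | $(1+2\lvert\sin\theta\rvert)^2$ |

*Table 1. Overhead per cut [1, 5].*

Mesman et al. [1] introduced MosaiQC to choose these cuts at scale. It combines both cut types, devices of different sizes and a noise objective in a polynomial-time search. Its quality is established by benchmarks, so on a new circuit its overhead may be arbitrarily far from the optimum $\Gamma^*$, as far as is known.

Executing a cut circuit already costs a number of shots proportional to $\Gamma$. A placement algorithm whose running time is polynomial in $\Gamma^*$ is therefore polynomial on every instance that can be executed with polynomially many shots. We show that this much time suffices for strong guarantees. Our contributions are:

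- **A factor $2+\varepsilon$ at exact capacity** (Theorem 1), for mixed cuts, heterogeneous devices and additive noise costs. The time is $2^{O(b/\varepsilon^2)}$ times a polynomial, where $b$ is the largest number of cuts on one fragment.
- **A factor $1+\varepsilon$ with spare qubits** (Theorem 2), in time single-exponential in the total number $k$ of cuts.
- **Lower bounds** (Theorem 3), which exclude an exact solution in time $f(\Gamma^*)\,\mathrm{poly}(n)$ and any polylogarithmic factor in polynomial time.
- **An improvement for the underlying graph problem** (Corollary 3), where the best published fixed-parameter approximation we know deletes $4k^2$ edges and ours deletes $(2+\varepsilon)k$.

Section 2 reviews earlier work. Section 3 develops the method and Section 4 gives the guarantees. Sections 5 and 6 discuss them and conclude. All results are analytical.

## 2 Related work

### 2.1 Exact methods

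CutQC [4] uses integer programming for wire cuts, and Brandhofer et al. [5] use an SMT solver for mixed cuts. QRCC [6] adds qubit reuse to an integer program. All take exponential time in the worst case. Idan et al. [7] prove NP-completeness of a wire-cutting problem and solve it by enumeration in time $n^{O(k)}$.

### 2.2 Heuristics

MosaiQC [1] refines a METIS partition by tabu search. Fröhler et al. [8] add jointly cut gate groups to a Kernighan–Lin search. Q-STEP [9] optimizes the load on a heterogeneous device pool, using the per-fragment shot bounds of Nakamura et al. [10]. We know of no approximation guarantee for these methods, or for mixed cut placement in general.

### 2.3 Noise reduction

FragQC [11] guides partitioning by device error rates, and Ren et al. [12] by an estimate of routing cost. MosaiQC adds a placement score built from logarithms of gate fidelities. Our noise term also sums such contributions. It depends on the gate and the device, but does not model routing inside a device.

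### 2.4 Graph partitioning

Deleting $k$ edges so that all components have at most $q$ vertices is called $\mathcal T_{q+1}$-Free Edge Deletion. It is W[1]-hard in $k$ [13]. Gaikwad, Maity and Leeja [14] give a fixed-parameter algorithm that deletes $4k^2$ edges, and Lee [15] gives a polynomial-time $O(\log q)$-approximation. Minimum Bisection, which has only two parts, was recently solved in single-exponential time [16, 17].

We build on three lines of work.

- Lokshtanov and Marx [18] bound the boundary of each part, rather than the total cut. They use uncrossing and the random sampling of important separators of Marx and Razgon [19]. Lemma 4 adapts their argument.
- Feige and Mahdian [20] estimate the sizes of sets with small boundary from a few vertices. Lemma 2 is a construction of this kind.
- Bansal et al. [21] cover a graph by multiplicative updates and then turn the cover into a partition. Lemmas 6 and 7 follow this plan, with the greedy analysis of Young [22] and a deterministic form of Kleinberg–Tardos rounding [23].

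The main new steps are Lemma 5 and the branching in Theorem 2. Lemma 5 finds a nearly best fragment for arbitrary vertex prices without exceeding a capacity.

### 2.5 Comparison

| Method | Cuts | Time | Factor on $\ln\Gamma$ | Capacity |
|---|---|---|---|---|
| SMT [5] | mixed | exponential in $n$ | 1 | exact |
| Enumeration [7] | wire | $n^{O(k)}$ | 1 | exact |
| MosaiQC [1] | mixed | polynomial | none proved | exact |
| Theorem 1 | mixed | $2^{O(b/\varepsilon^2)}\mathrm{poly}(n,h)$ | $2+\varepsilon$ | exact |
| Theorem 2 | mixed | $h^{k+1}2^{O(k/\varepsilon^2)}\mathrm{poly}(n)$ | $1+\varepsilon$ | $\times(1+\varepsilon)$ |

*Table 2. Placement methods for circuit size $n$ and $h$ device types.*

## 3 Methodology

### 3.1 Structure overview

The main algorithm first converts the circuit to a graph. It then has four stages.

1. **Location.** Guess which of a set of landmark vertices lie in a good fragment.
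2. **Trimming.** Find a fragment that contains those landmarks and fits a device.
3. **Covering.** Repeat stages 1 and 2 with changing vertex prices until every vertex is covered many times.
4. **Partitioning.** Extract disjoint fragments from the cover.

### 3.2 Graph representation

The circuit consists of one- and two-qubit gates. The graph $G=(V,E)$ has one vertex for each incidence of a gate and a qubit, and $n=|V|$. *Wire edges* join consecutive vertices on a qubit. A *gate edge* joins the two vertices of a two-qubit gate. Each edge has a cost $c_e>0$, the logarithm of its overhead factor.

The $N$ wires are disjoint paths that cover $V$. This is the only structural property that the algorithms use.

For $S\subseteq V$, let $\delta S$ be the set of edges leaving $S$. The *width* $\mathrm{wd}(S)$ is the number of wires that meet $S$. Weights of vertex sets and edge sets are sums.

There are $h$ device types, each of which may be run repeatedly. Type $j$ has capacity $Q_j\ge1$ and noise costs $\nu_j:V\to\mathbb R_{\ge0}$. For example, $\nu_j(v)$ can be the share of $v$ in $-\beta\ln(1-\text{error rate})$ for its gate, where $\beta$ is a user-chosen weight.

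A pair $(S,j)$ is *feasible* if $\mathrm{wd}(S)\le Q_j$. A *plan* $P$ is a partition of $V$ into fragments, each assigned a type so that the pair is feasible. Define

$$\mathrm{cut}(P)=\sum_{e\text{ cut}}c_e=\ln\Gamma(P),\qquad \mathrm{noise}(P)=\sum_{(F,j)\in P}\nu_j(F),$$

and $\mathrm{cost}(P)=\mathrm{cut}(P)+\mathrm{noise}(P)$. Two quantities describe the most heavily cut fragment:

$$b(P)=\max_F|\delta F|,\qquad \Lambda(P)=\max_F e^{c(\delta F)}\le\Gamma(P).$$

Some frameworks spend an ancilla whenever a wire returns to a fragment. Their plans are also plans in our sense, so our guarantees hold against them. Our own plans need no such ancillas, by the following elementary lemma, proved in Appendix A.1.

**Lemma 1.** *A fragment $F$ can be run on $\mathrm{wd}(F)$ qubits, at overhead 16 per wire cut, using mid-circuit measurement but no reset or feed-forward.*

The standard gate cut [3] already uses mid-circuit measurement.

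We adopt the following conventions.

- $G$ is connected, since components can be treated separately.
- A plan used for comparison has connected fragments. Splitting a fragment into components preserves feasibility and cost, and enlarges no boundary.
- Costs are given as rationals, and polynomial factors include their bit length.
- Within proofs, $\varepsilon\le1/10$ and $1/\varepsilon$ is an integer.
- To *guess* a value means to try all possibilities.

A *scale* of $x>0$ is a number $\theta$ with $\theta\le x<2\theta$. If $x$ is a sum of at most $M$ known nonnegative numbers, then some $2^iz$ is a scale, where $z$ is the largest summand and $0\le i\le\log_2M$. Scales can thus be guessed among polynomially many values.

### 3.3 Fragment location

Let $w$ be positive integer edge weights and let $Y\subseteq V$. A nonempty connected set $U\subseteq V\setminus Y$ is *important for $Y$* if no connected $U'$ with $U\subsetneq U'\subseteq V\setminus Y$ has $w(\delta U')\le w(\delta U)$. By definition, every connected set avoiding $Y$ lies in an important set of no larger boundary weight. If $Y=\emptyset$, the only important set is $V$.

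**Fact** ([18, Sections 3.1–3.2]). *For $v\notin Y$, the important sets $U\ni v$ satisfy $\sum_U4^{-w(\delta U)}\le1$. Those with $w(\delta U)\le B$ number at most $4^B$ and can be listed in time $4^B\mathrm{poly}(n,B)$.*

The published statement is for multigraphs and a single sink. To apply it, contract $Y$ and replace each edge $e$ by $w_e$ parallel edges. For the listing, weights above $B$ can be truncated to $B+1$.

**Lemma 2 (landmarks).** *Given $y:V\to\mathbb R_{\ge0}$ and $\eta>0$, one can find in polynomial time a nonempty set $T\subseteq V$ such that:*

1. *$|S\cap T|\le y(S)/\eta+|\delta S|+1$ for all $S\subseteq V$;*
2. *$y(S\setminus S')\le\eta\,(|\delta S|+|\delta S'|)$ whenever $S\setminus S'$ avoids $T$.*

*Proof.* Root a spanning tree and process children before parents. The *piece* of $v$ consists of $v$ and the pieces of its children that are not in $T$. Put $v$ in $T$ if its piece has weight at least $\eta$, or if $v$ is the root.

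The pieces of the vertices of $T$ are connected and partition $V$. All but the root's have weight at least $\eta$. If such a piece has its $T$-vertex in $S$, it either lies inside $S$ or contains an edge of $\delta S$. This proves 1.

Each component $K$ of the tree minus $T$ is the piece of its top vertex, so $y(K)<\eta$. Suppose $K$ meets $Z=S\setminus S'$. The path from a vertex of $K\cap Z$ up to the first vertex of $T$ contains an edge of $\delta Z$. These edges are distinct for distinct $K$, so $y(Z)\le\eta|\delta Z|$. Since $\delta Z\subseteq\delta S\cup\delta S'$, this proves 2. ∎

**Lemma 3 (traces).** *Given $w$, a vertex $v$, a nonempty set $T$ and integers $a,B$, one can list at most $4^{a+B}$ sets $U$ with $|U\cap T|+w(\delta U)\le a+B$, with the following property. Every connected $C\ni v$ with $|C\cap T|\le a$ and $w(\delta C)\le B$ lies in one of them.*

*Consequently $C\cap T$ can be guessed among $8^{a+B}$ sets. The time is $8^{a+B}\mathrm{poly}(n)$.*

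*Proof.* Join a new vertex $t$ to each vertex of $T$ by an edge of weight 1. The boundary weight of $U\subseteq V$ becomes $|U\cap T|+w(\delta U)$. List the sets containing $v$ that are important for $\{t\}$ and have boundary weight at most $a+B$. For the consequence, list all subsets of each $U\cap T$. ∎

### 3.4 Hardware-aware trimming

**Lemma 4.** *Given $w$, a nonempty set $X$, an integer $B$ and a type $j$, consider the sets $S\supseteq X$ with $w(\delta S)\le B$ and $\mathrm{wd}(S)\le Q_j$. If there is one, then one minimizing $\nu_j(S)$ can be found in time $2^{O(B)}M\,\mathrm{poly}(n)$, with failure probability at most $e^{-M}$. Any set returned satisfies the constraints.*

*Proof.* Let $S$ be inclusion-minimal among the optimal sets, and let $U_1,\dots,U_m$ be the components of $G-S$. Their boundaries partition $\delta S$.

Each $U_i$ is important for $X$. Otherwise there is a connected $U'\supsetneq U_i$ that avoids $X$ and has $w(\delta U')\le w(\delta U_i)$. It meets $S$, so $S'=S\setminus U'$ is a proper subset of $S$ that contains $X$. Moreover,

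$$\delta S'\subseteq(\delta S\setminus\delta U_i)\cup\delta U',$$

so $w(\delta S')\le B$. Width and noise do not increase on subsets. Thus $S'$ is optimal too, a contradiction.

Select each set $U$ that is important for $X$ and has $w(\delta U)\le B$, independently with probability $4^{-w(\delta U)}\le1/4$. Let $Z$ be the union of the selected sets. Let $D$ consist of the at most $B$ vertices of $S$ incident to $\delta S$.

All $U_i$ are selected with probability at least $4^{-B}$. By the Fact, the selection probabilities of the sets meeting $D$ sum to at most $B$. None of these sets is a $U_i$, and $1-p\ge e^{-2p}$ for $p\le1/4$. So with probability at least $(4e^2)^{-B}$, all $U_i$ are selected and $Z\cap D=\emptyset$. In that event every $U_i$ is a component of $G[Z]$.

It remains to choose which components of $G[Z]$ to remove from $V$. They are pairwise nonadjacent, so their boundary weights add. A wire is connected, so it is removed completely only if it lies within a single removed component.

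We therefore seek a family of components that has total boundary weight at most $B$, contains at least $N-Q_j$ complete wires, and has maximum total noise. Dynamic programming over the two integer totals solves this in polynomial time. Repeat the experiment $\lceil M(4e^2)^B\rceil$ times and keep the best result. ∎

Define the *price* of a pair as $p(S,j)=c(\delta S)+\nu_j(S)$. For the rest of Section 3, fix a plan $P$ with $b(P)\le b$, unknown to the algorithm. Put

$$A=\sum_{(F,j)\in P}p(F,j)=2\,\mathrm{cut}(P)+\mathrm{noise}(P),\qquad \rho=\frac{1+\varepsilon}{1-\varepsilon}\,A .$$

**Lemma 5 (pricing).** *Given $y:V\to\mathbb R_{\ge0}$ with $y(V)>0$, one can find a feasible pair $(S,j)$ with $y(S)>0$ in time $2^{O(b/\varepsilon^2)}M\,\mathrm{poly}(n,h)$. With probability at least $1-e^{-M}$,*

$$p(S,j)\le\rho\,\frac{y(S)}{y(V)}.\tag{1}$$

*Proof.* We build a list of feasible pairs and return the one minimizing $p(S,j)/y(S)$. The list starts with all singleton pairs and all feasible pairs $(V,j)$.

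By averaging, some $(C,j)\in P$ has $y(C)>0$ and $p(C,j)\le A\,y(C)/y(V)$. If $C=V$ we are done. Otherwise guess $j$, a vertex $v\in C$, a scale $\theta$ of $c(\delta C)$ and a scale $\tau$ of $y(C)$.

*Rounding the costs.* Set $u=\varepsilon\theta/b$ and $w_e=\lceil c_e/u\rceil$. Guess $B=w(\delta C)$, which satisfies

$$1\le B\le c(\delta C)/u+b\le 3b/\varepsilon .$$

Every $S$ with $w(\delta S)\le B$ then has

$$c(\delta S)\le uB\le c(\delta C)+ub\le(1+\varepsilon)\,c(\delta C).\tag{2}$$

*Locating $C$.* Apply Lemma 2 to $y$ with $\eta=\varepsilon\tau/(2B)$. Then $|C\cap T|\le4B/\varepsilon+B+1=O(b/\varepsilon^2)$. Guess $C\cap T$ by Lemma 3, and let $X=(C\cap T)\cup\{v\}$.

*Trimming.* Apply Lemma 4 to $X$, $B$ and $j$, and add its output $(S,j)$ to the list. Under the correct guesses, $C$ satisfies the constraints of that lemma. So, unless that call fails, $\nu_j(S)\le\nu_j(C)$. With (2), this gives $p(S,j)\le(1+\varepsilon)p(C,j)$.

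Finally, $C\setminus S$ avoids $T$, so Lemma 2 gives

$$y(C\setminus S)\le2\eta B=\varepsilon\tau\le\varepsilon\,y(C).$$

Hence $y(S)\ge(1-\varepsilon)y(C)$, and (1) follows. ∎

The approximation affects only the prices and cut costs. The capacity is enforced exactly by Lemma 4.

### 3.5 Covering

Let $\ell=\lceil(1+\ln n)/\varepsilon^2\rceil$. We choose pairs $(S_t,j_t)$ in rounds. A vertex covered $i$ times so far has $y_v=(1-\varepsilon)^i$ if $i<\ell$, and $y_v=0$ otherwise. Each round applies Lemma 5. We stop when $y=0$, which takes at most $n\ell$ rounds.

**Lemma 6.** *Every vertex is covered at least $\ell$ times. If (1) holds in every round, then $\frac1\ell\sum_tp(S_t,j_t)\le(1+5\varepsilon)A$.*

*Proof.* The first claim is the stopping rule. For the second, write $p_t=p(S_t,j_t)$. If $\rho=0$, every $p_t$ is zero, so assume $\rho>0$.

Round $t$ lowers $y(V)$ by at least $\varepsilon y(S_t)$. By (1), it multiplies $y(V)$ by at most $\exp(-\varepsilon p_t/\rho)$. Initially $y(V)=n$, and before the last round $y(V)\ge(1-\varepsilon)^\ell$. The prices before the last round therefore sum to at most

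$$\frac\rho\varepsilon\Big(\ln n+\frac{\ell\varepsilon}{1-\varepsilon}\Big).$$

The last price is at most $\rho\le\rho/\varepsilon$. Thus

$$\frac1\ell\sum_tp_t\le\rho\Big(\varepsilon+\frac1{1-\varepsilon}\Big)\le(1+5\varepsilon)A,$$

where the last step uses $\varepsilon\le1/10$. ∎

### 3.6 Partitioning

**Lemma 7.** *Given feasible pairs $(S_t,j_t)$ covering every vertex at least $\ell$ times, one can find in polynomial time a plan of cost at most $\frac1\ell\sum_tp(S_t,j_t)$. Its fragments are subsets of distinct members $S_t$ of the cover.*

*Proof.* For a set $R$ of unassigned vertices, let $p_t(R)$ be $\nu_{j_t}(S_t\cap R)$ plus the cost of the edges between $S_t\cap R$ and $R\setminus S_t$. Put $\Phi(R)=\frac1\ell\sum_tp_t(R)$.

The potential $\Phi(R)$ is a sum of fixed nonnegative terms, one for each vertex of $R$ and one for each edge inside $R$. Each term disappears from $\Phi(R\setminus S_t)$ for at least $\ell$ indices $t$. Hence

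$$\sum_t\big(\Phi(R)-\Phi(R\setminus S_t)\big)\ge\ell\,\Phi(R)=\sum_tp_t(R).$$

Indices with $S_t\cap R=\emptyset$ contribute zero to both sides. So if $R\ne\emptyset$, some $S_t$ meets $R$ and satisfies $p_t(R)\le\Phi(R)-\Phi(R\setminus S_t)$.

Starting from $R=V$, repeatedly take such an index, output $(S_t\cap R,j_t)$, and remove $S_t$ from $R$. Subsets of feasible sets are feasible. Each vertex and each cut edge is paid for exactly once, so the total cost is at most $\Phi(V)$. ∎

## 4 Results

### 4.1 Sampling overhead and noise at exact capacity

**Theorem 1.** *Given $b\ge1$ and $\varepsilon\in(0,1)$, a randomized algorithm returns a plan $P'$ in time $2^{O(b/\varepsilon^2)}\mathrm{poly}(n,h)$. With probability at least $1-2^{-n}$, every plan $P$ with $b(P)\le b$ satisfies*

$$\mathrm{cost}(P')\le(2+\varepsilon)\,\mathrm{cut}(P)+(1+\varepsilon)\,\mathrm{noise}(P).$$

*Proof.* Apply Section 3, with accuracy $1/\lceil10/\varepsilon\rceil$, to a plan minimizing $2\,\mathrm{cut}+\mathrm{noise}$ among those with $b(P)\le b$. Take $M=n+\lceil\ln(n\ell)\rceil$, so that (1) holds in all rounds with the stated probability. Lemmas 6 and 7 give $\mathrm{cost}(P')\le(1+\varepsilon/2)A$. ∎

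Neither the number of fragments nor the capacities enter the exponent. For example, cut a nearest-neighbour circuit of fixed depth on a line into blocks of consecutive qubits. Then $b$ is constant, although the total number of cuts grows with the number of blocks.

The shot bounds used in [9, 10] depend on the cuts on each fragment as well as on the total. Both can be controlled at once, using an exchange step from [21, 24].

**Corollary 1.** *Suppose there is no noise term, and a bound $L>0$ is also given. Suppose some plan has $b(P)\le b$ and $\ln\Lambda(P)\le L$. With the same time and probability, one can find a plan $P'$ with*

$$\ln\Lambda(P')\le(1+\varepsilon)L\qquad\text{and}\qquad\Gamma(P')\le\Gamma(P)^{2+\varepsilon}$$

*for every such plan $P$.*

*Proof.* In Lemma 5, discard pairs with $c(\delta S)>(1+\varepsilon/2)L$, and report failure if no usable pair remains. By (2), the pair used in its proof survives. Lemma 7 gives fragments $F_t\subseteq S_t$.

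While some $c(\delta F_t)>(1+\varepsilon)L$, replace $F_t$ by $S_t$ and remove $S_t$ from all other fragments. The old edges $\delta F_t$ are exchanged for $\delta S_t$, and no other edge becomes cut. So the total cut cost falls by at least $\varepsilon L/2$. It starts at $O(n\ell L)$, so there are polynomially many steps. ∎

### 4.2 Runtime

**Corollary 2.** *Suppose every cut has overhead factor at least 9, as for wires, CNOT and SWAP.*

1. *Given $\Lambda$, the guarantee of Theorem 1 holds against all plans with $\Lambda(P)\le\Lambda$, in time $\Lambda^{O(1/\varepsilon^2)}\mathrm{poly}(n,h)$.*
2. *Without a noise term, and given only $\varepsilon$, one finds with high probability a plan of overhead at most $(\Gamma^*)^{2+\varepsilon}$ in time $(\Gamma^*)^{O(1/\varepsilon^2)}\mathrm{poly}(n,h)$.*

*Proof.* A circuit that fits one device without noise cost needs no cuts. Otherwise, part 1 follows from $b(P)\le\ln\Lambda(P)/\ln9$.

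For part 2, run Theorem 1 for $b=1,2,\dots$ and keep the best plan $P'$. Stop when $b\ge\mathrm{cut}(P')/\ln9$. An optimal plan then has at most $b$ cuts, so the guarantee applies. The search stops no later than $b=\lceil(2+\varepsilon)\ln\Gamma^*/\ln9\rceil$. ∎

### 4.3 Near-optimal overhead with spare qubits

**Theorem 2.** *Suppose some plan has at most $k$ cuts. Given $k$ and $\varepsilon\in(0,1)$, a deterministic algorithm finds a plan $P'$ for the capacities $(1+\varepsilon)Q_j$ in time $h^{k+1}2^{O(k/\varepsilon^2)}\mathrm{poly}(n)$. It satisfies*

$$\mathrm{cost}(P')\le(1+\varepsilon)\,\mathrm{cost}(P)$$

*for every plan $P$ with at most $k$ cuts and the original capacities.*

*Proof.* We prove the cost bound with $1+2\varepsilon$; rescaling $\varepsilon$ gives the claim. One-fragment plans are tested directly. So let $P$ be a cheapest plan with at most $k$ cuts, with connected fragments $(C_i,j_i)$ for $i=1,\dots,r$, where $2\le r\le k+1$.

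*Step 1: budgets.* Guess a scale $\theta$ of $\mathrm{cost}(P)$. Set $u=\varepsilon\theta/k$, $w_e=\lceil c_e/u\rceil$ and $B_i=w(\delta C_i)\ge1$. The cut edges of $P$ have total weight

$$K=\tfrac12\sum_iB_i\le\mathrm{cut}(P)/u+k\le3k/\varepsilon .$$

For each type $j$, let $T_j$ be given by Lemma 2 for $\nu_j$ with $\eta=\varepsilon^2\theta/(12k)$. Put $a_i=|C_i\cap T_{j_i}|$. Lemma 2 gives $\sum_ia_i\le2\theta/\eta+2\sum_iB_i$, and therefore

$$\sum_i(a_i+B_i/\varepsilon)\le42k/\varepsilon^2.\tag{3}$$

*Step 2: candidates for one fragment.* Let $(C,j)$ be a fragment with parameters $a,B$, and suppose that $j,a,B$ and a vertex $v\in C$ are known. We list $2^{O(a+B/\varepsilon)}$ sets, one of which satisfies

$$S\supseteq C,\quad w(\delta S)\le B,\quad \mathrm{wd}(S)\le(1+\varepsilon)Q_j,\quad \nu_j(S)\le\nu_j(C)+2\eta B.\tag{4}$$

Let $I$ contain the first vertex of each wire. A wire that meets a set either starts in it or has an edge in its boundary. So every $S$ satisfies

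$$|S\cap I|\le\mathrm{wd}(S)\le|S\cap I|+|\delta S|.\tag{5}$$

We first guess a set $Y$, disjoint from $C$, with the following property: every $S\supseteq C$ that avoids $Y$ and has $w(\delta S)\le B$ also has width at most $(1+\varepsilon)Q_j$.

- **Case $2B\le\varepsilon Q_j$.** Apply Lemma 2 to the indicator of $I$ with threshold $\varepsilon Q_j/(4B)$, obtaining $T'$. Then $|C\cap T'|\le4B/\varepsilon+B+1$, so Lemma 3 lets us guess $Y=T'\setminus C$. For $S$ as above, Lemma 2 gives $|(S\setminus C)\cap I|\le\varepsilon Q_j/2$. By (5), $\mathrm{wd}(S)\le Q_j+\varepsilon Q_j/2+B\le(1+\varepsilon)Q_j$.
- **Case $2B>\varepsilon Q_j$.** Apply Lemma 3 to $I$ with bound $Q_j$, and guess a listed set $U\supseteq C$. By (5), $\mathrm{wd}(U)\le Q_j+B$. Guess which of its wires meet $C$, and let $Y$ contain all vertices on the other wires of the circuit. Any set avoiding $Y$ has width at most $Q_j$.

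Each case has $2^{O(B/\varepsilon)}$ guesses. Next guess $C\cap T_j$ by Lemma 3. List the sets containing $v$ that are important for $Y\cup(T_j\setminus C)$ and have boundary weight at most $B$. One of them contains $C$. It satisfies (4), the noise bound following from Lemma 2. Discard all listed sets that violate the width bound.

*Step 3: branching.* While some vertex $v$ is uncovered, branch on $j$, $a$, $B$ and a candidate for $v$, and add that candidate to the cover. Allow at most $k+1$ steps, with total budget (3).

There are $2^{O(k/\varepsilon^2)}$ sequences of pairs $(a,B)$ within the budget. For each sequence, the candidate counts multiply to $2^{O(k/\varepsilon^2)}$. The choices of type contribute a factor $h^{k+1}$.

Consider the branch that always chooses a set satisfying (4) for the fragment of $P$ containing $v$. That fragment is then fully covered, so it is never chosen again. The branch stays within the budget and ends in a cover with

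$$\sum w(\delta S)\le2K,\qquad \sum\nu_j(S)\le\mathrm{noise}(P)+4\eta K\le\mathrm{noise}(P)+\varepsilon\theta .$$

*Step 4: uncrossing, as in [18].* Any two sets satisfy

$$w(\delta(S\setminus S'))+w(\delta(S'\setminus S))\le w(\delta S)+w(\delta S').$$

So if two sets overlap, one of them can give up the overlap without increasing its boundary weight. Width and noise do not increase either. The total size of the sets falls, so polynomially many steps produce a partition.

Each cut edge of this partition lies in two boundaries, so its cut weight is at most $K$. Its cut cost is at most $uK\le\mathrm{cut}(P)+\varepsilon\theta$, and its total cost is at most $(1+2\varepsilon)\mathrm{cost}(P)$. The algorithm uncrosses every cover it finds and returns the cheapest result. ∎

Without a noise term only the largest device matters, so we can take $h=1$. Under the assumption of Corollary 2, the search over $k$ used there gives overhead at most $(\Gamma^*)^{1+\varepsilon}$ in time $(\Gamma^*)^{O(1/\varepsilon^2)}\mathrm{poly}(n)$.

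**Corollary 3.** *Suppose deleting $k$ edges from a graph leaves components of at most $q$ vertices. In time $2^{O(k/\varepsilon)}\mathrm{poly}(n)$ one can find either of the following:*

1. *at most $(2+\varepsilon)k$ edges whose deletion leaves components of at most $q$ vertices, with high probability;*
2. *at most $k$ edges whose deletion leaves components of at most $(1+\varepsilon)q$ vertices, deterministically.*

*Proof.* Treat each vertex as a wire, with unit costs, one device type and no noise. Use $w\equiv1$ instead of rounding. In Lemma 5, $B\le k$ and $|C\cap T|=O(k/\varepsilon)$. In Theorem 2 the sets $T_j$ are not needed, $K\le k$, and the budget (3) becomes $2k/\varepsilon$. ∎

### 4.4 Lower bounds

**Theorem 3.** *The following hold already for CNOT circuits, one device type and no noise term. They hold whether or not a returning wire is charged an ancilla.*

1. *Unless $\mathrm{FPT}=\mathrm W[1]$, no algorithm finds an optimal plan in time $f(\Gamma^*)\,\mathrm{poly}(n)$ for a computable $f$.*
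2. *Assume that for no $\gamma>0$ can 3SAT on $m$ variables be solved in time $O(2^{m^{1-\gamma}})$. Then for every $\xi\in(0,1)$, no deterministic polynomial-time algorithm always finds a plan with $\ln\Gamma\le2^{(\log n)^{1-\xi}}\ln\Gamma^*$.*

The proof is in Appendix A.2. By part 1, the approximation in Theorem 1 and the relaxations in Theorem 2 cannot simply be removed. By part 2, no deterministic polynomial-time search that respects the capacities can have a guarantee like that of Theorem 1.

## 5 Discussion

Theorem 1 retains mixed cuts, heterogeneous capacities and a noise-informed objective, and adds a worst-case bound. Theorem 2 removes its factor 2 at the price of spare qubits. Run with reduced capacities, Theorem 2 gives a plan that fits the real devices and competes with every plan that leaves about an $\varepsilon$ fraction of each device unused. Either algorithm can be run alongside a heuristic, keeping the cheaper plan.

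The results have the following limits.

- The algorithms have not been implemented, and the constants in their exponents are large. We claim no practical speedup over MosaiQC.
- Theorem 1 is polynomial in $n$ only when $b=O(\log n)$. Rotations by very small angles are allowed, but then $b$ need not be bounded in terms of the overhead.
- The noise term does not optimize the assignment to physical qubits within a device. The quadratic assignment step of [1] can be applied afterwards, outside the guarantee.
- Cuts are priced individually, as in [1], so joint cutting [8] is not modelled. The number of sequential device runs is not constrained.

Whether the factor 2 can be lowered at exact capacity remains open.

## 6 Conclusion

Mixed, noise-informed cut placement can be approximated within $2+\varepsilon$ at exact capacities, and within $1+\varepsilon$ with spare qubits. For standard gate sets, minimizing the overhead to these accuracies takes time polynomial in the circuit size and the optimal overhead. Under the stated assumptions, exact placement is not possible in such time, and no comparable guarantee at exact capacity is possible in polynomial time.

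## A Appendix

### A.1 Wire cuts without ancillas

*Proof of Lemma 1.* Give each wire meeting $F$ one physical qubit, which carries all segments of that wire in $F$. We use the identity from [2],

$$\varrho=\tfrac12\sum_{\sigma\in\{I,X,Y,Z\}}\mathrm{Tr}(\sigma\varrho)\,\sigma .$$

At each wire cut, draw $\sigma$ uniformly before the run and fix an eigenbasis for it. Measure the outgoing end in that basis, obtaining the eigenvalue $m$. Start the incoming end in a uniformly random vector $\phi$ of that basis, with eigenvalue $\lambda$. Since $\mathbb E[\lambda|\phi\rangle\langle\phi|]=\sigma/2$, weighting the shot by $4m\lambda$ reproduces the identity channel. The overhead is $4^2=16$.

It remains to prepare $\phi$. Implement each measurement as a rotation followed by a computational-basis measurement. The qubit for the incoming end is then fresh or was last measured, so it is in a state $|x\rangle$ whose label is recorded.

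Apply $X^s$ for a uniform bit $s$ drawn in advance, and rotate to the eigenbasis. The label $x\oplus s$ is uniform and independent of all earlier events. It determines $\lambda$ in post-processing, so no operation depends on a measurement outcome. ∎

### A.2 Proof of the lower bounds

A *section* on wires $q_1,\dots,q_s$, with $s\ge2$, consists of $L$ rounds. Each round applies CNOTs to $q_1q_2,\ q_2q_3,\ \dots,\ q_{s-1}q_s$.

Distinct rounds form disjoint connected subgraphs. So if a plan has fewer than $L$ cuts, every section has a round lying within one fragment. Fix one such round per section, and call its fragment the section's *owner*. The owner meets all wires of the section.

*Part 1.* We reduce from $\mathcal T_{q+1}$-Free Edge Deletion, which is W[1]-hard in the number $k$ of deleted edges [13, Theorem 23]. Let the input graph $H$ have $p\ge2$ vertices.

For each vertex $x$, create $p$ wires $(x,x')$, one for each vertex $x'$, and a section on them with $L=k+1$. After all sections, apply one CNOT to $(x,x')$ and $(x',x)$ for each edge $xx'$. Set $Q=qp$.

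If $H$ has a solution, cutting the corresponding CNOTs gives $\Gamma^*\le9^k$, with no wire cuts.

Conversely, a plan with $\Gamma\le9^k$ has at most $k$ cuts, and each fragment owns at most $q$ sections. Suppose the ends of an edge $xx'$ have different owners. Consider the path between their fixed rounds that runs along $(x,x')$, through the CNOT, and along $(x',x)$. It contains a cut.

These paths are edge-disjoint, so at most $k$ edges of $H$ join different owners. Deleting those edges solves the instance. An exact algorithm, stopped after the time it is allowed for overheads up to $9^k$, would therefore decide the instance in fixed-parameter time.

*Part 2.* Under the stated assumption, Manurangsi [25, Theorem 1] proves the following for every $\zeta\in(0,1)$. Given a $p$-vertex graph $H$ and an integer $\kappa$, no polynomial-time algorithm distinguishes these two cases:

- **Yes:** $H$ has a $\kappa$-clique.
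- **No:** every $\kappa$ vertices span at most $\mu\binom\kappa2$ edges, where $\mu=2^{-(\log_2p)^{1-\zeta}}\ge1/p$.

Lee [15] used the hardness of dense subgraphs for vertex separators. In our reduction, wires take the role of the graph's edges. We may assume that $\kappa\ge2$ and that $H$ has $m\ge\binom\kappa2$ edges.

Create $p$ *private* wires for each vertex and one wire for each edge, and put $L=p^3$. The circuit begins with a *core* section on all $p^2$ private wires. Then each vertex $x$ in turn has a section on its private wires and the wires of its incident edges. Set

$$Q=p^2+m-\tbinom\kappa2 .$$

In the Yes case, make the section of each clique vertex a fragment, and put everything else in one more fragment. The latter misses the $\binom\kappa2$ wires of the clique edges, so it has width $Q$. The others have width at most $2p-1\le Q$. No wire returns to a fragment. Each clique section causes fewer than $2p$ wire cuts, so

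$$\ln\Gamma^*\le2p\kappa\ln16 .$$

In the No case, first take a plan with fewer than $L$ cuts. Let $Z$ be the set of vertices whose section has a different owner from the core. The core's owner meets all private wires and the wire of every edge with an end outside $Z$. Its capacity therefore forces $Z$ to span at least $\binom\kappa2$ edges, and in particular $|Z|\ge\kappa$.

Averaging over the $\kappa$-subsets of $Z$ gives

$$\mu\ge\frac{\binom\kappa2}{\binom{|Z|}2}\ge\frac{\kappa^2}{2|Z|^2}.$$

Every private wire of a vertex in $Z$ meets two different fragments and is therefore cut. Hence

$$\ln\Gamma\ge p\,|Z|\ln16\ge\frac{p\kappa\ln16}{\sqrt{2\mu}} .$$

A plan with at least $L$ cuts has $\ln\Gamma\ge p^3\ln9$. This also meets the bound, since $\kappa\le p$ and $\mu\ge1/p$.

The two cases thus differ by a factor of at least $1/\sqrt{8\mu}$ in $\ln\Gamma^*$. The circuit has size $n=p^{O(1)}$. With $\zeta=\xi/2$, this factor exceeds $2^{(\log n)^{1-\xi}}$ for large $p$, so the supposed algorithm would distinguish the two cases. ∎
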